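\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\begin{abstract}
Stadlmann showed that the primes have exponent of distribution $\frac12+\frac1{40}$ to squarefree smooth moduli, uniformly in the residue class. We give a short proof which quotes no Type I, II or III estimate and does not use Deligne's theorems. The only algebraic geometry required is Weil's bound for sums in one variable. We treat the critical sum by a single application of Poisson summation on a plane lattice, and we estimate the higher-dimensional complete sums on average over the modulus.
\end{abstract}

\title{A short proof of Stadlmann's theorem on primes in progressions to smooth moduli}
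\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the distribution of the primes up to $x$ in progressions whose moduli exceed $x^{1/2}$, the limit of the Bombieri--Vinogradov theorem. For a fixed residue class and suitably weighted moduli, that limit was passed in the 1980s by Bombieri, Fouvry, Friedlander and Iwaniec (see~\cite{BFI}). In his work on bounded gaps between primes, Zhang~\cite{Zh} treated certain varying residue classes and reached the exponent $\frac12+\frac1{584}$ for squarefree moduli without large prime factors. Polymath~\cite{Pol} reached $\frac12+\frac7{300}$ with the help of Deligne's work on the Riemann Hypothesis over finite fields, and $\frac12+\frac1{84}$ without it. Stadlmann~\cite[Theorem 1]{St} then obtained the following result, which we reprove.

\begin{thm}\label{main}
For every $\varepsilon>0$ there is a $\delta>0$ such that, for all $x>1$, $a\in\Z$ and $A>0$,
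\[
\sum_{\substack{q\le x^{1/2+1/40-\varepsilon}\\ q\mid\prod_{p<x^\delta}p\\ (q,a)=1}}\Bigg|\sum_{\substack{p\le x\\ p\equiv a\,(q)}}1-\frac1{\phi(q)}\sum_{\substack{p\le x\\ (p,q)=1}}1\Bigg|\ll_{A,\varepsilon}\frac{x}{(\log x)^A}.
\]
\end{thm}

The proof in~\cite{St} establishes a new Type I estimate through a long chain of reductions. It imports from~\cite{Pol} the dispersion argument, a two-dimensional exponential sum bound, a second Type I estimate, and the Type II and Type III estimates. The exponential sum bound and the Type III estimate both depend on Deligne's work. Stadlmann~\cite{St2} has since adapted these arguments to more general moduli. The manuscripts~\cite{OAI,Astra} contain further work on prime gaps; we have not examined their proofs and do not use them. We know of no earlier proof of Theorem~\ref{main} that avoids Deligne's theorems.

Our proof quotes three results: the Bombieri--Vinogradov theorem~\eqref{BV}, Heath-Brown's identity~\eqref{HB}, and Weil's bounds~\eqref{weil}. We do not compute $\delta$ explicitly, and we do not revisit the applications to prime gaps in~\cite{St}.

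\subsection{An outline of the argument}
We keep the framework of Zhang and Polymath, which reduces the problem to bilinear sums and sums with three smooth variables. We first pass to primitive characters of large conductor, so that all remaining estimates save a power of $x$ (compare Drappeau~\cite{Dra}). One bilinear estimate, with no Siegel--Walfisz hypothesis, then covers both the Type I and the Type II range. There are two main simplifications.

\subsubsection{A lattice in place of substitutions}
In the critical bilinear case, the shorter variable has length $N=x^{2/5}$. Two applications of Cauchy--Schwarz, modelled on~\cite[Sections 5 and 8]{Pol}, lead to sums resembling
\[
\sum_{y\le Y}\gamma(y)\sum_{n\sim N}e_{dc}\Big(\frac{by}{n}\Big),\qquad Y=x^{1/10},\quad d\sim x^{3/10},\quad c\sim x^{2/5}.
\]
On average these must be a little smaller than $N$. Stadlmann's key idea, which we retain, is to sort the terms by $y/n$ modulo $d$ and apply Cauchy--Schwarz again. One must then beat the bound $N^2$ for
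\[
\sum_{y,y'\le Y}\ \sum_{0<|k|\ll Y^2}\Bigg|\sum_{\substack{n,n',d\\ yn'-y'n=kd}}e_c\Big(\frac{bk}{nn'}\Big)\Bigg|.
\]
In~\cite{St} the inner sum is put into a standard shape by successive substitutions, Taylor expansions and M\"obius inversions. We instead regard it as a smooth sum of a periodic function over a lattice of rank two. Poisson summation needs no choice of basis. Given square-root cancellation in the complete sums, it yields the bound $c+N$, apart from a harmless zero frequency. The total is $Y^4(c+N)\asymp N^2$, and shortening the moduli by $x^\varepsilon$ gives a power saving.

\subsubsection{Moments in place of Deligne's bounds}
The complete sums factor as $\prod_{p\mid c}Z_p(c/p)$. Split $c$ into four factors. The product is at most the sum of the fourth powers of the four partial products. If one factor is fixed and another varies, the arguments $c/p$ in the first partial product run over all reduced classes. So we only need the fourth moment of $Z_p$, and this follows from Weil's bound.

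Averaging of this kind goes back to Hooley~\cite{Hoo}, and was developed by Fouvry and Michel~\cite{FM} and by Kowalski and Soundararajan~\cite{KS}. They use it to improve on known pointwise bounds by logarithmic factors. For smooth moduli it can replace the pointwise bound altogether. The same device handles the Type III sums, where we otherwise follow the arrangement of~\cite[Section 7]{Pol}, which builds on~\cite{FKM}.

\subsection{Notation}

\subsubsection{Sizes}
We may assume that $\varepsilon<1/100$ and that $x$ is large. Put $\eta=\varepsilon/3$, and let $\delta$ be sufficiently small in terms of $\eta$. We write $X\lesssim Y$ for $|X|\ll x^{O(\delta)}Y$, where the constant in $O(\delta)$ is absolute, and $X\approx Y$ for $X\lesssim Y\lesssim X$. No implied constant depends on $a$. The notation $n\sim N$ means $N\le n<2N$, and \emph{negligible} means $O(x^{-100})$. We freely use the divisor bound and the inequality $\sum_{1\le n\le X}(n,q)\le X\tau(q)$.

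\subsubsection{Moduli}
Let $P$ be the product of the primes $p<x^\delta$ with $p\nmid a$. If $q\mid P$ and $1\lesssim X\lesssim q$, then $q$ has a divisor $\approx X$, found by multiplying its primes together one at a time. When we factor moduli in this way, we fix one factorization of each. Restricting the factors to dyadic ranges costs a factor $\lesssim1$.

We write $e(t)=e^{2\pi it}$ and $e_q(u/v)=e(u\bar v/q)$, where $v\bar v\equiv1\ (q)$. If $(v,q)>1$, we set $e_q(u/v)=0$ for every $u$.

\subsubsection{Weights}
A function $\psi$ is \emph{smooth at scale $N$} if it is supported on $[N,2N]$ and $\psi^{(j)}\ll_j(x^\delta/N)^j\log x$ for all $j\ge0$. We fix a smooth function $W:\mathbb R\to[0,1]$ which is supported on $[1/2,3]$ and equals $1$ on $[1,2]$.

\section{Key propositions}

Here we state the two estimates on which the proof rests, and deduce Theorem~\ref{main} from them.

\subsection{Equidistribution estimates}
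For $q\mid P$ put
\[
E_q(k)=\prod_{p\mid q}\Big(1_{k\equiv a\,(p)}-\frac{1_{p\nmid k}}{p-1}\Big)=\frac1{\phi(q)}\sideset{}{^*}\sum_{\chi\,(q)}\chi(k)\overline\chi(a),
\qquad
\mathcal E(f)=\sum_{\substack{q\sim Q\\ q\mid P}}\Big|\sum_kf(k)E_q(k)\Big|.
\]
The star restricts the sum to primitive characters. Throughout the paper,
\begin{equation}\label{Q}
x^{1/2-\eta}\le Q\le x^{21/40-3\eta}.
\end{equation}

\begin{prop}[Type I/II]\label{bil}
Let $\alpha,\beta\lesssim1$ be supported on $m\sim M$ and $n\sim N$, where $MN\approx x$ and $x^{2/5}\lesssim N\lesssim M$. Then $\mathcal E(\alpha\star\beta)\lesssim x^{1-\eta/2}$.
\end{prop}

\begin{prop}[Type III]\label{tri}
Let $\alpha\lesssim1$ be supported on $m\sim M$, where $M\lesssim x^{1/10}$. Let $\psi_1,\psi_2,\psi_3$ be smooth at scales $N_1,N_2,N_3$, where $MN_1N_2N_3\approx x$. Then $\mathcal E(\alpha\star\psi_1\star\psi_2\star\psi_3)\lesssim x^{1-1/240}$.
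\end{prop}

\subsection{Proof of Theorem \ref{main} (assuming Propositions \ref{bil} and \ref{tri})}\

\textbf{Step 1: Small conductors.} For $q\mid P$ we have
\[
E_q^*(k):=1_{k\equiv a\,(q)}-\frac{1_{(k,q)=1}}{\phi(q)}=\sum_{\substack{q=q_0q_1\\ q_1>1}}\frac{1_{(k,q_0)=1}}{\phi(q_0)}E_{q_1}(k).
\]
Squares of primes contribute $O(\tau(q)(1+x^{1/2}/\phi(q)))$ to $\sum_{k\le x}|E^*_q(k)|$, and higher powers contribute $O(x^{1/3}\log x)$. Both are acceptable when summed over $q$. By partial summation it therefore suffices to bound $\sum_q|\sum_{k\le X}\Lambda(k)E_q^*(k)|$ uniformly for $X\le x$.

Dropping the condition $(k,q_0)=1$ changes each inner sum by $O(\tau(q)\log^2x)$, and the sum over $q_0$ then costs a factor $O(\log x)$. The terms with $q_1\le x^{1/2-\eta}$ are covered by the Bombieri--Vinogradov theorem, in the form proved in~\cite[Chapter 28]{Dav}:
\begin{equation}\label{BV}
\sum_{1<q\le x^{1/2-\eta}}\frac1{\phi(q)}\sideset{}{^*}\sum_{\chi\,(q)}\max_{X\le x}\Big|\sum_{k\le X}\Lambda(k)\chi(k)\Big|\ll_{A,\eta}\frac x{(\log x)^A}.
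\end{equation}
It remains to prove $\mathcal E(\Lambda1_{[1,X]})\ll x^{1-\delta/2}$ in the range~\eqref{Q}.

\medskip
\textbf{Step 2: Decomposition.} Let $\mu_0=\mu1_{[1,x^{1/6}]}$. Heath-Brown's identity~\cite{HB} states that, on $[1,x]$,
\begin{equation}\label{HB}
\Lambda=\sum_{j=1}^6(-1)^{j-1}\binom6j\,\mu_0^{\star j}\star1^{\star(j-1)}\star\log.
\end{equation}
In each variable insert a partition of unity $\sum_{i\in\Z}\nu(x^\delta\log n-i)=1$, where $\nu\ge0$ is a fixed smooth function supported on $[-1,1]$. This gives $\lesssim1$ relevant convolutions. Each is supported on an interval whose endpoints have ratio $1+O(x^{-\delta})$.

Discard those whose interval is not contained in $[x^{1-\delta},X]$. Within $[1,X]$ they live on two intervals of length $O(x^{1-\delta})$, and their total size at any point is at most $x^{o(1)}$. Since $\sum_{k\,(q)}|E_q(k)|\le\tau(q)$, they contribute $O(x^{1-\delta/2})$.

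\medskip
\textbf{Step 3: The three cases.} Let $f=f_1\star\dots\star f_{2j}$ be a remaining convolution, with factors at scales $N_i\ge1$. Define $t_i$ by $N_i=(N_1\cdots N_{2j})^{t_i}$. Then $\sum t_i=1$ and $N_i\approx x^{t_i}$. Call $i$ \emph{large} if $t_i>1/5$. For such $i$ the factor $f_i$ does not come from $\mu_0$, so it is smooth at scale $N_i$.

If some $t_i>3/5$, then $\mathcal E(f)$ is negligible by Poisson summation, because $n\mapsto E_q(mn)$ has period $q$ and mean zero. If some subsum of the $t_i$ lies in $[2/5,3/5]$, then Proposition~\ref{bil} applies.

Suppose neither happens. Then every $t_i<2/5$, and adding a term of size at most $1/5$ cannot carry a subsum across $[2/5,3/5]$. So the indices that are not large, together with at most one large index, have sum less than $2/5$. Hence there are at least three large indices. Any two of them have sum greater than $2/5$, and thus greater than $3/5$. Three of them therefore have sum greater than $9/10$, and Proposition~\ref{tri} applies.

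The total is $\lesssim x^{1-\eta/2}+x^{1-1/240}$, which is $O(x^{1-\delta/2})$ for small $\delta$. \qed

\section{Complete exponential sums}\label{complete}

We use two cases of Weil's bound~\cite{Weil} (see also~\cite[Chapter 11]{IK}). If $p$ is odd, $b\in\F_p^\times$, and $F\in\F_p[z]$ is a monic quartic which is not a square, then
\begin{equation}\label{weil}
\sum_{u_1u_2=b}e_p(u_1+u_2)\ll p^{1/2},\qquad\sum_{z\in\F_p}\Big(\frac{F(z)}p\Big)\ll p^{1/2}.
\end{equation}
For $b\in\F_p^\times$ put $\Kl(b)=\sum_{u_1u_2u_3=b}e_p(u_1+u_2+u_3)$. If $\g(\chi)$ denotes the Gauss sum, then
\begin{equation}\label{mellin}
\sum_{b\ne0}\Kl(b)\chi(b)=\g(\chi)^3.
\end{equation}
This equals $-1$ for the principal character, and has absolute value $p^{3/2}$ otherwise. Deligne's bound $|\Kl(b)|\le3p$ would imply the next lemma at once, but it is not needed.

\begin{lemma}[Fourth moment]\label{moment}
We have $\sum_{b\ne0}|\Kl(b)|^4\ll p^5$.
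\end{lemma}

\begin{proof}
We may take $p$ odd. Writing the variables of the conjugate sum as $u_iz_i$ gives
\[
|\Kl(b)|^2=\sum_{z_1z_2z_3=1}\ \sum_{u_1u_2u_3=b}e_p\Big(\sum_iu_i(1-z_i)\Big)=\sum_{t\ne0}n(t)\Kl(bt)+O(p^2),
\]
where $n(t)$ counts the triples with $\prod z_i=1$ and $\prod(1-z_i)=t$. Indeed, the triple $(1,1,1)$ contributes $(p-1)^2$, and each triple with exactly one $z_i=1$ contributes $1$.

For $z_1=z\ne0,1$, the equation for $z_2$ is
\[
z(1-z)z_2^2+(z^2+tz-1)z_2+(1-z)=0.
\]
Its discriminant is $z^4+(2t-4)z^3+(t^2+6)z^2-(2t+4)z+1$. If this polynomial were a square, its coefficients of $z$ and $z^3$ would agree up to sign. That would force $4t=0$ or $8=0$. Hence $n(t)=p+O(p^{1/2})$ by~\eqref{weil}.

Since $\sum_t\Kl(bt)=-1$, we may replace $n(t)$ by $n(t)-p$ above. Parseval's identity on $\F_p^\times$ and~\eqref{mellin} now give
\[
\sum_b|\Kl(b)|^4\ll p^3\sum_t|n(t)-p|^2+p^5\ll p^5.\qedhere
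\]
\end{proof}

\begin{lemma}[Averaging over the modulus]\label{average}
Let $\rho\mid P$ and $\rho\lesssim S\le x$. For each $p\mid P$ let $Z_p$ be a function on $\F_p^\times$. Suppose that, uniformly in $p$, either
\[
\text{\rm(i)}\quad\sum_z|Z_p(z)|^4\ll p,\qquad\text{or}\qquad\text{\rm(ii)}\quad\rho=1\ \text{ and }\ \sum_z|Z_p(z)|^2\ll p.
\]
Then
\[
\sum_{\substack{s\sim S\\ \rho s\mid P}}\ \prod_{p\mid\rho s}|Z_p(\rho s/p)|\lesssim S.
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho_1\rho_2$ and $s=s_1s_2$, with all four factors $\lesssim S^{1/2}$. In case (i), the inequality of arithmetic and geometric means bounds the product by the sum of the four terms
\[
\prod_{p\mid w}|Z_p(\rho s_1s_2/p)|^4,\qquad w=\rho_1,\rho_2,s_1,s_2.
\]
Consider one of them. By symmetry we may suppose that $w$ is not the variable $s_2$. Fix $s_1$. As $s_2$ varies, it meets each reduced class modulo $w$ at most $\lesssim S^{1/2}/w$ times. By the Chinese Remainder Theorem, the sum of our term over these classes is $\prod_{p\mid w}O(p)\lesssim w$. So the sum over $s_2$ is $\lesssim S^{1/2}$, and summing over $s_1$ gives the claim. In case (ii), argue in the same way with squares and $w=s_1,s_2$.
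\end{proof}

\section{The Type I/II estimate}

In this section $\alpha,\beta,M,N$ are as in Proposition~\ref{bil}. The number $R$ and the integers $b,\ell,\lambda$ always satisfy
\begin{equation}\label{standing}
R\approx Nx^{-2\eta},\qquad(b,P)=1,\qquad|\ell|\le x,\qquad\lambda\equiv0\text{ or }\ell\ (p)\ \text{ for each }p\mid P.
\end{equation}
All hypotheses and bounds are understood to be uniform in these parameters.

\subsection{Reduction to exponential sums}
We remove $\alpha$ by Linnik's dispersion method, and then remove $\beta$.

\begin{lemma}[Dispersion]\label{disp}
Proposition~\ref{bil} holds provided that
\begin{equation}\label{S1}
\Sigma_1:=\sum_{r\sim R}\sum_{n\sim N}\Bigg|\sum_{\substack{s\sim S\\ rs\mid P}}\gamma(r,s)\sum_{0<|h|\le H}e(-h\theta)\,e_{rs}\Big(\frac{bh}{n+\lambda r}\Big)\Bigg|\lesssim RSNx^{-\eta}
\end{equation}
whenever $1\le H\approx RS/M$, $H\lesssim x^{1/20-4\eta}$, $\theta\in\mathbb R$ and $\gamma\lesssim1$.
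\end{lemma}

\begin{proof}
\textbf{Step 1: Cauchy--Schwarz.} Choose pairs $(\sigma_p,b_p)$ independently for $p\mid P$. With probability $1/2$ take $(1,a)$. Otherwise take $\sigma_p=-1$ and $b_p$ uniform in $\F_p^\times$. As $\sigma_p$ has mean zero, for any constant $c_p$ we have
\[
E_p(k)=2\,\mathbb E\big[\sigma_p(1_{k\equiv b_p\,(p)}-c_p)\big].
\]
Factor $q=ru$ with $r\sim R$ and $u\sim U\approx Q/R$, and note that $U\gtrsim x^\eta$. Multiply the identities over $p\mid q$, taking $c_p=0$ for $p\mid r$ and $c_p=1/p$ for $p\mid u$. For some $b$ coprime to $P$ we obtain
\[
\mathcal E(\alpha\star\beta)\lesssim\sum_{\substack{r\sim R,\ u\sim U\\ ru\mid P}}\Big|\sum_{mn\equiv b\,(r)}\alpha(m)\beta(n)F_u(mn)\Big|,\qquad F_u(k)=\prod_{p\mid u}\Big(1_{k\equiv b\,(p)}-\frac1p\Big).
\]
Replace the absolute values by coefficients $\xi(r,u)$ of modulus $1$, and put
\begin{equation}\label{G}
G_r(k)=\sum_{\substack{u\sim U\\ ru\mid P}}\xi(r,u)F_u(k)=\sum_{\substack{v<2U\\ rv\mid P}}\xi'(r,v)1_{k\equiv b\,(v)}.
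\end{equation}
The second form comes from expanding $F_u$, and has $\xi'\lesssim1$. Cauchy--Schwarz in $r$ and $m$ gives $\mathcal E(\alpha\star\beta)^2\lesssim RM\mathcal D$, where
\[
\mathcal D=\sum_{r\sim R}\sum_{n,n'}\beta(n)\overline{\beta(n')}\sum_{\substack{m\\ mn\equiv mn'\equiv b\,(r)}}W\Big(\frac mM\Big)G_r(mn)\overline{G_r(mn')}.
\]
It suffices to show that $\mathcal D\lesssim x^{1+\eta}$.

Put $k=mn$ in the terms with $n=n'$. By the second form of~\eqref{G}, they contribute
\[
\lesssim\sum_{r\sim R}\sum_{v,v'<2U}\Big(\frac{x}{r[v,v']}+1\Big)\lesssim x+RU^2\lesssim x.
\]
In the other terms $(n,r)=1$ and $n'=n+\ell r$, with $0<|\ell|\lesssim x^{2\eta}$. To these we apply Poisson summation in $m$.

\medskip
\textbf{Step 2: The zero frequency.} Here we use the first form of~\eqref{G}. The mean of $F_u(mn)F_{u'}(mn')$ over $m$ is a product of local means. If $p$ divides exactly one of $u,u'$, the local mean vanishes unless $p\mid nn'$, and it has size at most $1/p$. If $p$ divides both, it equals $1/p-1/p^2$ when $n\equiv n'\not\equiv0\ (p)$, and has size at most $1/p^2$ otherwise. In all cases its size is at most $(p,nn'\ell)/p^2$. Moreover,
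\[
\sum_{u,u'\sim U}\frac{([u,u'],nn'\ell)}{[u,u']^2}\lesssim\sum_{w\ge U}\frac{(w,nn'\ell)}{w^2}\lesssim\frac1U.
\]
So the zero frequency is $\lesssim M/(RU)$ for each $\ell,r,n$. Its total is $\lesssim x^{1+2\eta}/U\lesssim x^{1+\eta}$.

\medskip
\textbf{Step 3: The other frequencies.} Fix $\ell$ and use the second form of~\eqref{G}. The congruences
\[
mn\equiv b\ (rv),\qquad m(n+\ell r)\equiv b\ (v')
\]
are insoluble unless $(v,v')\mid\ell$, so assume this. Put $s=[v,v']$. Choose $\lambda$ modulo $P$ at random, taking $\lambda\equiv0$ or $\ell$ modulo each prime by independent fair choices. The event that $\lambda\equiv0\ (v)$ and $\lambda\equiv\ell\ (v')$ has probability at least $1/\tau(s)$. On this event, the two congruences are equivalent to $m(n+\lambda r)\equiv b\ (rs)$.

Insert the indicator of this event divided by its probability, move the expectation outside, and collect terms according to $s$. For some $\lambda$, some $S\ll U^2$ and some $\gamma\lesssim1$, the non-zero frequencies for our $\ell$ contribute
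\[
\lesssim\sum_{r\sim R}\sum_{n\sim N}\Bigg|\sum_{\substack{s\sim S\\ rs\mid P}}\gamma(r,s)\sum_{h\ne0}e_{rs}\Big(\frac{bh}{n+\lambda r}\Big)\int W\Big(\frac{rs\theta}M\Big)e(-h\theta)\,d\theta\Bigg|.
\]
The terms with $|h|>H:=x^\delta RS/M$ are negligible, so we may assume $H\ge1$. Also $H\lesssim Q^2/(RM)\lesssim x^{1/20-4\eta}$. The integrand is supported on $0<\theta\le3M/(RS)$, and for fixed $\theta$ we absorb $W(rs\theta/M)$ into $\gamma$. By~\eqref{S1} the display is $\lesssim MNx^{-\eta}$. Summing over $\ell$ gives $\mathcal D\lesssim x^{1+\eta}$.
\end{proof}

\begin{lemma}[A smooth sum over $n$]\label{second}
The bound~\eqref{S1} holds provided that
\begin{equation}\label{S2}
\Sigma_2:=\sum_{\substack{r\sim R,\ s\sim S\\ rs\mid P}}\Bigg|\sum_{0<|y|\le Y}\gamma(s,y)\sum_nW\Big(\frac nN\Big)e_{rs}\Big(\frac{by}{n+\lambda r}\Big)\Bigg|\lesssim RSNx^{-2\eta}
\end{equation}
for all $S,Y,\gamma$ with $1\le Y\approx RS/M$, $Y\lesssim x^{1/10-6\eta}$ and $\gamma\lesssim1$.
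\end{lemma}

\begin{proof}
In $\Sigma_1$ we have $Hx^{2\eta}\approx SN/M\lesssim S$. So we may factor $s=uv$ with $v\sim V\approx Hx^{2\eta}$ and $u\sim U\asymp S/V$. Cauchy--Schwarz in $r,u,n$ gives
\[
\Sigma_1^2\lesssim RUN\sum_{u,v,v'}\sum_{\substack{r\sim R\\ ru[v,v']\mid P}}\Bigg|\sum_{h,h'}e((h'-h)\theta)\sum_nW\Big(\frac nN\Big)e_{ru[v,v']}\Big(\frac{by}{n+\lambda r}\Big)\Bigg|,
\]
where $y=(hv'-h'v)/(v,v')$. There are $\lesssim HV$ quadruples $(h,h',v,v')$ with $y=0$. They contribute $\lesssim(RSN)^2H/V\approx(RSN)^2x^{-2\eta}$.

In the remaining terms restrict to $(v,v')\sim G$. Then $s'=u[v,v']\asymp SV/G$ and $|y|\le Y:=4HV/G$. These ranges are allowed in~\eqref{S2}, since
\[
1\le Y\approx\frac RM\cdot\frac{SV}G,\qquad Y\lesssim H^2x^{2\eta}\lesssim x^{1/10-6\eta}.
\]
Given $v,v',y$, the value of $h$ is determined modulo $v/(v,v')$. So each $y$ arises from $\ll1+HG/V\lesssim G$ pairs $(h,h')$, and its coefficient is independent of $r$. Each $s'$ arises from $\lesssim1$ triples $(u,v,v')$, and we keep the one with the largest sum over $r$. By~\eqref{S2}, the contribution is
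\[
\lesssim RUN\cdot G\cdot R\,\frac{SV}G\,Nx^{-2\eta}\asymp(RSN)^2x^{-2\eta}.\qedhere
\]
\end{proof}

\subsection{The $q$-van der Corput step}
Let $S$ and $Y$ be as in~\eqref{S2}, and let $\rho\mid P$ satisfy $\rho\approx Yx^{2\eta}$. Then $\rho\lesssim S$, because $S\approx\rho M/N$. Put
\begin{equation}\label{sizes}
D=\frac R\rho\approx\frac{N}{Yx^{4\eta}},\qquad C=\rho S\approx\frac{Y^2x^{4\eta}M}N,\qquad K=\frac{12YN}D\approx Y^2x^{4\eta}.
\end{equation}
For $0<|y|,|y'|\le Y$ and $|k|\le K$, set
\[
k^*=k+\ell\rho(y-y'),\qquad\kappa=k+\lambda\rho(y-y').
\]
By~\eqref{standing}, every common prime factor of $\kappa$ and $P$ divides $kk^*$. For $f\mid y$ and $f'\mid y'$, define the rank two lattice
\[
\Gamma=\{(n,n',d)\in\Z^3:\ yn'-y'n=kd,\ \ f\mid(n,d),\ \ f'\mid(n',d)\}.
\]
On $\Gamma$, the linear forms $L=n+\lambda\rho d$ and $L'=n'+\lambda\rho d$ satisfy
\begin{equation}\label{relation}
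yL'-y'L=\kappa d.
\end{equation}
Writing $c=\rho s$, we define
\[
\Sigma_3=\sum_{\substack{s\sim S\\ c\mid P}}\Bigg|\sum_{\substack{(n,n',d)\in\Gamma\\ (d,c)=1}}W\Big(\frac nN\Big)W\Big(\frac{n'}N\Big)W\Big(\frac dD\Big)e_c\Big(\frac{b\kappa}{LL'}\Big)\Bigg|.
\]
The next lemma is Stadlmann's step. We carry it out on the projective line, so that common factors of $y$ and $d$ need no separate treatment.

\begin{lemma}[Reduction to lattice sums]\label{corput}
The bound~\eqref{S2} holds provided that, for every such $\rho$,
\begin{equation}\label{S3}
\sum_{\substack{y,y',k\\ kk^*\ne0}}\ \sum_{f\mid y,\ f'\mid y'}\Sigma_3\lesssim SN^2x^{-4\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Factor $r=\rho d$ with $\rho\approx Yx^{2\eta}$. For fixed $\rho$ we have $d\sim D$. It suffices to show that the corresponding part $\Sigma_2(\rho)$ of $\Sigma_2$ is $\lesssim DSNx^{-2\eta}$. By the Chinese Remainder Theorem,
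\[
e_{rs}\Big(\frac{by}{n+\lambda r}\Big)=e_d\Big(\frac{by}{cn}\Big)e_c\Big(\frac{by}{dL}\Big).
\]
A pair with $(y,n,d)=1$ defines a point $(y:n)$ of $\mathbb P^1(\Z/d\Z)$. The first factor depends only on this point, and vanishes outside the $d$ points with $(n,d)=1$. We apply Cauchy--Schwarz in $s$, $d$ and this point, and then extend by positivity to all $d$ and all points. This gives $\Sigma_2(\rho)^2\ll SD^2\Upsilon$, where
\[
\Upsilon=\sum_{\substack{s\sim S\\ c\mid P}}\sum_dW\Big(\frac dD\Big)\sum_{z\in\mathbb P^1(\Z/d\Z)}\Bigg|\sum_{\substack{(y,n,d)=1\\ (y:n)=z}}\gamma(s,y)W\Big(\frac nN\Big)e_c\Big(\frac{by}{dL}\Big)\Bigg|^2.
\]
We need $\Upsilon\lesssim SN^2x^{-4\eta}$.

Expand the square. We have $(y:n)=(y':n')$ exactly when $yn'-y'n=kd$ for an integer $k$, and then $|k|\le K$. If $kk^*=0$, then
\[
yn'=y'n\qquad\text{or}\qquad y(n'+\ell\rho d)=y'(n+\ell\rho d).
\]
For each $d$, the divisor bound shows that these equations have $\lesssim YN+Y^2\lesssim YN$ solutions. Such terms contribute $\lesssim SDYN\approx SN^2x^{-4\eta}$.

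In the other terms, fix $y,y',k$ and detect $(y,n,d)=(y',n',d)=1$ by M\"obius inversion, with variables $f$ and $f'$. By~\eqref{relation}, the phase is $1_{(d,c)=1}e_c(b\kappa/(LL'))$. These terms are therefore bounded by~\eqref{S3}.
\end{proof}

\subsection{Poisson summation on the lattice}

\begin{lemma}[Bounding $\Sigma_3$]\label{lattice}
If $kk^*\ne0$, then
\[
\Sigma_3\lesssim S\Big(C+N+\frac{(y,k)(k,\rho)}{|k|}\cdot\frac{N^2}C\Big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The lattice.} Use $(n/N,n'/N,d/D)$ as orthonormal coordinates, and let $\Delta$ be the covolume of $\Gamma$ in the plane that it spans. Projection to $(n,n')$ does not increase area. It maps $\Gamma$ injectively into the subgroup of $\Z^2$ defined by $k\mid yn'-y'n$, which has index $|k|/(y,y',k)$. Thus
\begin{equation}\label{covol}
\Delta^{-1}\le N^2(y,k)/|k|.
\end{equation}
Since $D\le N$, non-zero vectors of $\Gamma$ have length at least $1/N$. The dual lattice $\Gamma^*$ is $\Gamma$ rotated through a right angle and scaled by $1/\Delta$. So it has covolume $1/\Delta$ and minimum at least $1/(\Delta N)$. Hence, for any integer $g\ge1$, the lattice $g\Gamma^*$ has $O(\Delta T^2/g^2+\Delta NT/g)$ non-zero points of length at most $T$. It follows that
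\begin{equation}\label{count}
\sum_{0\ne t\in g\Gamma^*}(1+|t|/C)^{-3}\ll\Delta(C^2+NC)/g.
\end{equation}

In our coordinates the weight in $\Sigma_3$ is a fixed smooth function of compact support. Its restriction to the plane therefore has Fourier transform $O((1+|\xi|)^{-3})$, uniformly in the plane. Poisson summation on the cosets of $c\Gamma$ and the Chinese Remainder Theorem give
\begin{equation}\label{poisson}
\Sigma_3\ll\frac1{\Delta C^2}\sum_{t\in\Gamma^*}(1+|t|/C)^{-3}\sum_{\substack{s\sim S\\ c\mid P}}\prod_{p\mid c}|Z_p(c/p)|,
\end{equation}
where
\[
Z_p(z)=\sum_{\substack{v\in\Gamma/p\Gamma\\ p\nmid dLL'}}e_p\Big(\frac1z\Big(\frac{b\kappa}{LL'}+\langle t,v\rangle\Big)\Big).
\]
Neither $\Gamma$ nor the functions $Z_p$ depend on $s$.

\medskip
\textbf{Step 2: The local sums.} If one of $d,L,L'$ vanishes identically on $\Gamma/p\Gamma$, then $Z_p=0$. Suppose that none does. Then each vanishes at exactly $p$ points. Also $p\nmid ff'$, since $f$ and $f'$ divide $d$. Hence $\Gamma\cap p\Z^3=p\Gamma$, so $\Gamma/p\Gamma$ embeds in $\F_p^3$.

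If $p\mid\kappa$, then $Z_p(z)=p^21_{t\in p\Gamma^*}+O(p)$.

If $p\nmid\kappa$, then~\eqref{relation} shows that $L,L'$ determine $d,n,n'$ modulo $p$. So they are coordinates on $\Gamma/p\Gamma$, and we may write $\langle t,v\rangle=t_1L+t_2L'$ in $\F_p$. Dropping the condition $p\nmid d$ costs $O(p)$. For $t_1t_2\ne0$ we get
\[
Z_p(z)=\Kl(b\kappa t_1t_2/z^3)+O(p).
\]
For $t_1t_2=0$, the sum over one of the two coordinates equals $-1$, and so $Z_p(z)\ll p$.

\medskip
\textbf{Step 3: Summation.} For $t=0$, Step 2 gives $Z_p\ll p\,(p,\kappa)$. We have $(\kappa,c)\le(k,\rho)(kk^*,s)$ and $\sum_{s\sim S}(kk^*,s)\lesssim S$. So $t=0$ contributes $\lesssim S(k,\rho)/(\Delta C)$ to~\eqref{poisson}. By~\eqref{covol}, this gives the last term of the lemma.

For $t\ne0$, let $g(t)$ be the product of the primes $p\mid kk^*$ with $t\in p\Gamma^*$. The map $z\mapsto z^3$ is at most three-to-one. So Step 2 and Lemma~\ref{moment} show that the functions $Z_p/(p\,(p,g(t)))$ satisfy condition (i) of Lemma~\ref{average}. The sum over $s$ in~\eqref{poisson} is therefore $\lesssim SCg(t)$. By~\eqref{count}, the non-zero $t$ contribute
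\[
\lesssim\frac S{\Delta C}\sum_{g\mid kk^*}g\sum_{0\ne t\in g\Gamma^*}(1+|t|/C)^{-3}\lesssim S(C+N).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{bil}}
By Lemmas~\ref{disp}, \ref{second} and~\ref{corput}, only~\eqref{S3} remains to be checked. We have $\sum_y(y,k)\lesssim Y$ and $\sum_{0<|k|\le K}(k,\rho)/|k|\lesssim1$. So Lemma~\ref{lattice} and~\eqref{sizes} bound the left side of~\eqref{S3} by
\[
\lesssim SY^2\Big(KC+KN+\frac{N^2}C\Big)\approx SN^2\Big(\frac{Y^6x^{1+8\eta}}{N^4}+\frac{Y^4x^{4\eta}}N+\frac{N}{Mx^{4\eta}}\Big).
\]
Since $Y\lesssim x^{1/10-6\eta}$ and $x^{2/5}\lesssim N\lesssim M$, the three terms in the last bracket are $\lesssim x^{-28\eta}$, $x^{-20\eta}$ and $x^{-4\eta}$ respectively. \qed

\section{The Type III estimate}

We now prove Proposition~\ref{tri}. The parameters of the previous section are no longer in use.

\subsection{Completion and Cauchy--Schwarz}
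For a primitive character $\chi$ modulo $q\sim Q$, Poisson summation gives
\[
\sum_n\psi_i(n)\chi(n)=\g(\chi)\sum_{h\ne0}\overline\chi(h)\int_0^{2N_i/Q}\psi_i(q\theta)e(-h\theta)\,d\theta.
\]
The terms with $|h|>H_i:=x^{2\delta}Q/N_i$ are negligible, so we may assume that each $H_i\ge1$. Put $H=H_1H_2H_3\approx MQ^3/x$. The three variables of integration range over a box of volume $\approx1/H$. Fixing them and combining the three frequencies into their product, we see that it suffices to prove
\begin{equation}\label{S4}
\Sigma_4:=\sum_{\substack{q\sim Q\\ q\mid P}}\Bigg|\sum_{(m,q)=1}\alpha(m)\sum_{0<|h|\le H}\gamma(h)K_q\Big(\frac{ah}m\Big)\Bigg|\lesssim Hx^{1-1/240}
\end{equation}
for all $\gamma\lesssim1$. Here
\[
K_q(z)=\frac1{\phi(q)}\sideset{}{^*}\sum_{\chi\,(q)}\g(\chi)^3\overline\chi(z)=\prod_{p\mid q}K_p\Big(\frac z{(q/p)^3}\Big),
\]
by the usual factorization of Gauss sums. Orthogonality gives $\sum_{z\,(q)}|K_q(z)|^2\le q^3$. The function $K_p$ has mean zero and vanishes at $0$. By~\eqref{mellin}, it equals $\Kl+1/(p-1)$ on $\F_p^\times$.

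Factor $q=rs$ with $s\sim S\approx x^{5/24}$ and $r\sim R\asymp Q/S$. Let $W_0$ be a fixed smooth majorant of $1_{[-1,1]}$ with compact support. Cauchy--Schwarz in $r$ and $h$ gives
\begin{equation}\label{CS3}
\Sigma_4^2\lesssim RH\sum_{s,s',m,m'}\sum_r|T|,\qquad T=\sum_hW_0\Big(\frac hH\Big)K_{rs}\Big(\frac{ah}m\Big)\overline{K_{rs'}\Big(\frac{ah}{m'}\Big)},
\end{equation}
where $c:=r[s,s']\mid P$ and $(m,rs)=(m',rs')=1$.

Put $j=ms^3-m's'^3$. There are $\lesssim MS$ quadruples with $j=0$, and the mean square bound for $K_q$ gives $T\ll(H+Q)Q^2$. So these quadruples contribute $\lesssim M(H+Q)Q^3$ to $\sum|T|$. From now on $j\ne0$.

\subsection{The correlation sums}
Poisson summation modulo $c$ gives
\[
T=\frac Hc\sum_{t\in\Z}\widehat{W_0}\Big(\frac{tH}c\Big)\prod_{p\mid c}Z_p,\qquad Z_p=\sum_{h\,(p)}K_p\Big(\frac{ah}{B}\Big)\overline{K_p\Big(\frac{ah}{B'}\Big)}e_p\Big(\frac{th}{c/p}\Big).
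\]
Here $B=m(rs/p)^3$ and $B'=m'(rs'/p)^3$. The first factor is omitted if $p\nmid rs$, and the second if $p\nmid rs'$. We need three facts about $Z_p$.

\medskip
(a) Suppose $p$ divides exactly one of $s,s'$. If $p\mid t$, then $Z_p=0$. Otherwise $Z_p\ll p^{3/2}$, by~\eqref{weil} and the identity
\[
\sum_{h\ne0}\Kl(h)e_p(uh)=p\sum_{u_1u_2=-1/u}e_p(u_1+u_2)-1\qquad(u\ne0).
\]

(b) Suppose $p\mid r(s,s')$. Then $|Z_p|\le p^3$ by Cauchy--Schwarz. If also $p\mid t$, orthogonality of characters gives
\[
Z_p=p^3\Big(1_{B\equiv B'\,(p)}-\frac1{p-1}\Big)\ll p^2(p,B-B').
\]
In particular, $Z_p\ll p^2(p,j)\le p^{5/2}(p,j)^{1/2}$ when $p\mid(r,t)$.

\medskip
(c) Suppose $p\mid r$. Put $z=r/p$ and replace $h$ by $z^3h$. Then
\[
Z_p=Z_p(z)=\sum_{h\,(p)}K_p\Big(\frac{ah}{ms^3}\Big)\overline{K_p\Big(\frac{ah}{m's'^3}\Big)}e_p\Big(\frac{tz^2h}{[s,s']}\Big).
\]
If $p\nmid t$, then Parseval's identity, Cauchy--Schwarz and Lemma~\ref{moment} give
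\[
\sum_{z\ne0}|Z_p(z)|^2\le2p\sum_h|K_p(h)|^4\ll p^6.
\]

\subsection{Proof of Proposition \ref{tri}}
By (a), the term $t=0$ vanishes unless $s=s'$. In that case $m\ne m'$, and (b) bounds the term by $\lesssim HQ\,(rs,m-m')$. Its total contribution to $\sum|T|$ is $\lesssim HQ^2M^2$, which is smaller than our bound for $j=0$.

Now fix $s,s',m,m'$ and $t\ne0$. By (b) and (c), the functions $Z_p(z)/(p^{5/2}(p,t,j)^{1/2})$ satisfy condition (ii) of Lemma~\ref{average}, if we define them to be zero for $p\mid mm'ss'$. By (a) and (b), the primes dividing $[s,s']$ contribute a factor $\lesssim(ss')^{3/2}$. Therefore
\[
\sum_r\prod_{p\mid c}|Z_p|\lesssim R^{7/2}S^3(t,j).
\]
With $T_0=R[s,s']/H$, the weight attached to $t$ is $O(T_0^{-1}(1+|t|/T_0)^{-2})$. The sum of $(t,j)$ against this weight over $t\ne0$ is $O(\tau(|j|))$. So the non-zero frequencies contribute $\lesssim M^2R^{7/2}S^5$ to $\sum|T|$.

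We insert these bounds into~\eqref{CS3}, and recall that $H\approx MQ^3/x$ and $RS\asymp Q$. This gives
\[
\frac{\Sigma_4^2}{H^2}\lesssim\frac RH\big(M(H+Q)Q^3+M^2R^{7/2}S^5\big)\approx\frac{MQ^4}S+\frac{xQ^2}S+xMQ^{3/2}S^{1/2}.
\]
Since $M\lesssim x^{1/10}$, $Q\le x^{21/40}$ and $S\approx x^{5/24}$, each term is $\lesssim x^{2-1/120}$. This proves~\eqref{S4}, and so completes the proofs of Proposition~\ref{tri} and Theorem~\ref{main}. \qed

\end{document}
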